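\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\GHZ}{\mathrm{GHZ}}

\begin{document}
\title{Finner's Inequality Fails in Quantum Networks with Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Finner (generalized H\"older) inequalities hold in quantum networks where each independent source reaches at most $k$ of $n$ parties, possibly through intermediate nodes, which we call relays. In a classical network, if each party accepts with probability $p$, then all accept with probability at most $p^{n/k}$. Renou et al.~(2019) proved this for bipartite quantum sources, asked for an extension to multipartite sources, and conjectured that it holds in general networks. We show that with relays it fails in quantum theory by the largest possible order. For every $n\ge4$ and arbitrarily small $p$, there is a network with $k=3$ in which each party accepts with probability at most $p$ and all accept with probability at least $c_np$, where $c_n>0$ depends only on $n$. Each relay only makes a measurement and sends one classical bit to each of two parties. Thus, for $k\ge3$, the only surviving Finner inequalities are those given by H\"older's inequality. It follows that $n$ parties, no four of which have a common cause, can agree on an arbitrarily long random string, and prepare a GHZ state of arbitrarily large dimension, with probability and fidelity bounded away from zero. A constant number of broadcast bits raises the agreement probability to $1-\epsilon$. With classical sources, or without relays, the probability and fidelity are exponentially small in the length of the string, and the communication must be linear in it.
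\end{abstract}

\section{Introduction}

How well can several parties coordinate when nothing lies in the past of all of them? For classical systems, a basic answer is given by Finner's inequality~\cite{Finner92}. Suppose that the bits $A_1,\dots,A_n$ are functions of independent sources. Let $\eta_1,\dots,\eta_n\in[0,1]$ be weights such that the parties depending on any one source have total weight at most one. Then
\begin{equation}\label{eq:finner}
\Pr(A_1=\dots=A_n=1)\le\prod_{i=1}^n\Pr(A_i=1)^{\eta_i}.
\end{equation}
If each source reaches at most $k$ parties, one may take $\eta_i=1/k$. This case is also the extreme tail of the bound of Gavinsky et al.~\cite{GLSS15} for read-$k$ families. When $\sum_i\eta_i\le1$, \eqref{eq:finner} is H\"older's inequality and holds for every distribution. For larger weights it constrains the causal structure, and so it serves as a test for a common cause. An entropic test of the same kind is due to Steudel and Ay~\cite{SteudelAy15}.

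Renou et al.~\cite{Renou19} proved \eqref{eq:finner} for quantum networks with bipartite sources. They asked for a generalization to multipartite quantum sources, and they conjectured that the inequality holds for more general networks in any no-signaling theory. Their theorem has since been used to justify post-selection in networks~\cite{Boreiri25} and to bound the fidelity of Greenberger--Horne--Zeilinger (GHZ) states prepared without communication~\cite{Neumann25}. An extension to multipartite sources was stated by Luo~\cite{Luo21}. Girardin and Gisin~\cite{GirardinGisin23} gave evidence against the conjecture for theories beyond quantum mechanics.

In all of these works, the sources are wired directly to the parties. A general causal structure also contains \emph{relays}, which combine systems from several sources and pass the result on. Classical relays can be removed, because their inputs can be copied to their descendants~\cite{Evans16}. Hence \eqref{eq:finner} holds in every classical causal structure. Quantum relays cannot always be removed~\cite{Wolfe21,CentenoWolfe24}. The separations of Centeno and Wolfe~\cite{CentenoWolfe24} rest on monogamy of nonlocality, and they asked whether relays produce differences of any other kind.

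The closest earlier work is that of Centeno et al.~\cite{Centeno26}, who study agreement on a fair bit in general causal structures. They construct a non-quantum theory in which four parties with no common cause agree perfectly by using relays (see Figure~\ref{fig:net}). They also prove that quantum theory forbids perfect agreement, and they give noise-tolerant inequalities, which they describe as a first step toward the strongest quantum constraints. This leaves open whether quantum theory obeys the classical constraints \eqref{eq:finner}, even with weaker exponents. In this paper we show that it does not.

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,>=latex,every node/.style={font=\small}]
\foreach \t/\x in {123/0,124/2.6,134/5.2,234/7.8} \node[draw,circle] (s\t) at (\x,0) {$\psi_{\t}$};
\foreach \r/\x in {12/-0.6,13/1.2,14/3,23/4.8,24/6.6,34/8.4} \node[draw,rounded corners] (r\r) at (\x,1.6) {Relay \r};
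\foreach \i/\x in {1/0,2/2.6,3/5.2,4/7.8} \node[draw] (p\i) at (\x,3.2) {$A_{\i}$};
\foreach \t/\r in {123/12,123/13,123/23,124/12,124/14,124/24,134/13,134/14,134/34,234/23,234/24,234/34} \draw[->] (s\t)--(r\r);
\foreach \r/\i in {12/1,12/2,13/1,13/3,14/1,14/4,23/2,23/3,24/2,24/4,34/3,34/4} \draw[->,dashed] (r\r)--(p\i);
\end{tikzpicture}
\caption{The network of Theorem~\ref{thm:main} for $n=4$. Solid edges carry quantum systems, and each dashed edge carries one classical bit. No source has a path to all four parties.}\label{fig:net}
\end{figure}

\noindent\textbf{Main Contributions.}
\begin{itemize}
\item For every $n\ge4$, we construct networks with tripartite sources in which the left side of \eqref{eq:finner} is within a constant factor of each marginal probability, while the marginals tend to zero (Theorem~\ref{thm:main}). The construction uses no measurement settings and no monogamy argument.
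\item We find the exact set of valid exponents in \eqref{eq:finner} for all $n$ and $k$ (Theorem~\ref{thm:region}). The largest valid value of $\sum_i\eta_i$ is $n/2$ for $k=2$, and it is $1$ for every $k\ge3$. The classical value is $n/k$.
\item We obtain unbounded advantages for agreement on a random string, for GHZ state preparation, and for the communication cost of common randomness (Theorem~\ref{thm:tasks}). We also show that the agreement probability stays bounded away from one (Theorem~\ref{thm:outer}).
\end{itemize}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:direct} treats networks without relays, which serve as our benchmark. The counterexample is stated in Section~\ref{sec:main} and its consequences in Section~\ref{sec:tasks}. Section~\ref{sec:proofs} and the appendices contain the proofs.

\section{System Model}\label{sec:model}

We write $[n]=\{1,\dots,n\}$, take logarithms to base two, and set $0^0=1$.

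\begin{defn}
A \emph{network} is a finite directed acyclic graph whose sinks are the \emph{parties} $1,\dots,n$. Among the other nodes, those without parents are \emph{sources} and the rest are \emph{relays}. Each edge carries a finite-dimensional quantum system. The sources independently prepare states on their outgoing edges. Each relay applies a quantum channel from its incoming edges to its outgoing edges. Party $i$ measures its incoming systems and obtains an output $A_i$.

The \emph{reach} $\Gamma(v)\subseteq[n]$ of a node $v$ is the set of parties to which it has a directed path. A \emph{$k$-network} is one with $|\Gamma(s)|\le k$ for every source $s$. A network is \emph{direct} if it has no relays, and \emph{classical} if all its edges carry classical variables.
\end{defn}

\begin{remark}\label{rem:remove}
Relays can be removed in two cases. In a classical $k$-network, regard the private randomness of each relay as a further source, and give every party a copy of each source that reaches it. The party can then simulate all relays in its past.

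In a $2$-network, every ancestor of a node with reach $\{i,j\}$ also has reach $\{i,j\}$. The nodes with this reach therefore merge into one bipartite source, and the nodes with reach $\{i\}$ merge into party $i$.
\end{remark}

\begin{defn}
For $2\le k\le n$, the \emph{exponent region} $\mathcal R(n,k)$ is the set of $\eta\in[0,1]^n$ for which \eqref{eq:finner} holds in every $k$-network with binary outputs.
\end{defn}

\begin{defn}\label{def:tasks}
Let $d\ge2$ and $\epsilon\in(0,1)$. The following optimizations are over all $k$-networks.
\begin{enumerate}
\item The \emph{agreement probability} $\alpha(n,k,d)$ is the supremum of $\Pr(A_1=\dots=A_n)$, subject to each $A_i$ being uniform on $[d]$.
\item Let each party apply a channel with a $d$-dimensional output in place of its measurement, and let $\sigma$ be the resulting state. The \emph{GHZ fidelity} $F(n,k,d)$ is the supremum of $\bra{\GHZ}\sigma\ket{\GHZ}$, where $\ket{\GHZ}=d^{-1/2}\sum_{z\in[d]}\ket z^{\otimes n}$.
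\item Let the parties, after receiving their systems, interactively broadcast at most $c$ classical bits in total, and then output $K_1,\dots,K_n\in[d]$. The \emph{communication cost} $C(n,k,d,\epsilon)$ is the least $c$ for which $K_1$ can be uniform with $\Pr(K_1=\dots=K_n)\ge1-\epsilon$.
\end{enumerate}
\end{defn}

The superscript ``dir'' denotes the same quantities for direct networks. By Remark~\ref{rem:remove}, every converse for direct networks also applies to classical networks with relays.

\section{Exponent Region with No Relays}\label{sec:direct}

Without relays, quantum networks obey the classical inequality. For bipartite sources this is \cite[Theorem~2]{Renou19}, and for multipartite sources it is stated in \cite[Theorem~2]{Luo21}. We do not claim it as new. Since our separations depend on it, we give a short independent proof in Section~\ref{sec:converse}.

\begin{theorem}[Direct Networks]\label{thm:direct}
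Let $\rho$ be the joint state of the sources of a direct network. Let $\eta\in[0,1]^n$ satisfy $\sum_{i\in\Gamma(s)}\eta_i\le1$ for every source $s$. If $0\le E_i\le I$ acts on the systems of party $i$, then
\[
\Tr\Big[\rho\bigotimes_{i=1}^nE_i\Big]\le\prod_{i=1}^n\Tr[\rho E_i]^{\eta_i}.
\]
\end{theorem}

\begin{corollary}\label{cor:direct}
The region $\mathcal R^{\dir}(n,k)$ consists of all $\eta\in[0,1]^n$ in which any $k$ coordinates sum to at most one. Moreover, for $n\ge4$,
\begin{align*}
\alpha^{\dir}(n,3,d)&\le d^{1-n/3},\\
F^{\dir}(n,3,d)&\le\max\{d^{1-n/3},\,d^{-1}\},\\
C^{\dir}(n,3,d,\epsilon)&\ge(1-3/n)\log d+\log(1-\epsilon).
\end{align*}
\end{corollary}

The fidelity bound is derived from Finner's inequality as in Neumann et al.~\cite{Neumann25}. The communication bound fixes a transcript, as is usual in the study of common randomness~\cite{CGMS17}.

\section{Relays Can Reduce Finner's Inequality to H\"older's Inequality}\label{sec:main}

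We now state our main result. Let
\begin{equation}\label{eq:constants}
\Lambda_n=8(3n^3)^n,\qquad c_n=\Lambda_n^{-n^3}.
\end{equation}

\begin{theorem}[Coordination on Rare Events]\label{thm:main}
Let $n\ge4$ and $\delta=2^{-L}$, where $L\ge1$ is an integer. There is a $3$-network with binary outputs such that
\[
\Pr(A_i=1)\le\delta^2\quad\text{for all }i,\qquad \Pr(A_1=\dots=A_n=1)\ge c_n\delta^2 .
\]
The network has one source for each triple of parties and one relay for each pair. Relay $\{i,j\}$ measures its inputs and sends one classical bit to each of $i$ and $j$. Each party outputs the AND of the bits it receives.
\end{theorem}

In a classical network with the same graph, these marginals would force the joint probability to be at most $\delta^{2n/3}$. In any network, the joint probability is at most each marginal, so the order $\delta^2$ cannot be improved.

The idea of the construction is as follows. Each party $j$ is assigned a letter $y_j$, and every source that reaches $j$ prepares its own guess of $y_j$ in superposition. Relay $\{i,j\}$ tells party $i$ whether the guesses of $y_j$ that it received are equal, without revealing their value. Consequently, the amplitudes for party $i$ to accept are proportional to the \emph{line sums} $\sum_{y_i}w(y)$ of a single array $w(y_1,\dots,y_n)$. The amplitude for all parties to accept is proportional to the total sum of $w$.

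We build an array whose line sums all vanish, except on the $n$ lines through one point, where they equal $\delta$. The array must also be a product of functions of at most three letters, with norms that stay bounded as $\delta\to0$. We cannot simply put the factor $\delta$ into one of these functions, since the parties outside its triple would never see it. Instead, $\delta$ arises from cancellation among much larger entries.

\begin{theorem}[Exponent Region]\label{thm:region}
For $2\le k\le n$,
\[
\mathcal R(n,k)=\begin{cases}\{\eta\in[0,1]^n:\ \eta_i+\eta_j\le1\text{ for all }i\ne j\},&k=2,\\[2pt]
\{\eta\in[0,1]^n:\ \eta_1+\dots+\eta_n\le1\},&k\ge3.\end{cases}
\]
\end{theorem}

\begin{proof}
The case $k=2$ follows from Remark~\ref{rem:remove} and Corollary~\ref{cor:direct}. Let $k\ge3$. If $\sum_i\eta_i\le1$, then \eqref{eq:finner} holds because its left side is at most $\min_i\Pr(A_i=1)$. Conversely, let $\eta\in\mathcal R(n,k)$. If $n=3$, a fair bit shared by all parties gives $\sum_i\eta_i\le1$. If $n\ge4$, Theorem~\ref{thm:main} gives $c_n\delta^2\le\delta^{2\sum_i\eta_i}$ for arbitrarily small $\delta$, and the same conclusion follows.
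\end{proof}

\begin{remark}
The relays in Theorem~\ref{thm:main} are ordinary measuring devices. Regard them as the $\binom n2$ observers of a direct network with tripartite sources, and regard each $A_i$ as a function of their recorded outcomes. Then \eqref{eq:finner} with $\eta_i=1/3$ is a Bell inequality without inputs for this direct network, and Theorem~\ref{thm:main} violates it by an unbounded factor. There is no conflict with Theorem~\ref{thm:direct}, because the $A_i$ are functions of \emph{overlapping} sets of observers.
\end{remark}

\section{Bounds on Agreement, Fidelity and Communication}\label{sec:tasks}

Agreement on a long string from correlated sources typically succeeds with exponentially small probability~\cite{BogdanovMossel11}, and Corollary~\ref{cor:direct} is an instance of this. With relays, all dependence on the length of the string disappears.

\begin{theorem}[Achievability with Relays]\label{thm:tasks}
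Let $n\ge4$ and $\gamma_n=c_n/(4en)$. For all $d\ge2$ and $\epsilon\in(0,1)$,
\[
\alpha(n,3,d)\ge\gamma_n,\qquad F(n,3,d)\ge\gamma_n,\qquad C(n,3,d,\epsilon)\le nJ\lceil\log(2J/\epsilon)\rceil,
\]
where $J=\lceil\gamma_n^{-1}\ln(2/\epsilon)\rceil$. In the protocol for the last bound, each $K_i$ is uniform and independent of the transcript.
\end{theorem}

The next bound shows that $\gamma_n$ cannot be close to one, and that it must decrease with $n$. Its proof adapts the covariance test of \cite{Kela20,Aberg20} to networks with relays.

\begin{theorem}[Converse with Relays]\label{thm:outer}
For $2\le k\le n$ and $d\ge2$,
\[
\alpha(n,k,d)\le\frac1d+\Big(1-\frac1d\Big)\frac{k-1}{n-1}.
\]
\end{theorem}

\begin{remark}
The constant $c_n$ is very small, and we do not know its optimal value. For large $d$ we obtain only $2^{-O(n^4\log n)}\le\alpha(n,3,d)\le O(1/n)$. The protocols of Theorem~\ref{thm:tasks} use a number of sources proportional to $d$. Our violations occur for rare events. We do not decide whether \eqref{eq:finner} can fail for unbiased bits, or whether the entropic inequality of \cite{SteudelAy15} survives in the presence of relays.
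\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Achievability Proofs}

\subsubsection{Proof of Theorem~\ref{thm:main}}
We construct the array $w$, factor it, and then define the network. Let $\mathcal X=\{0,\dots,L\}^n$ and $|x|=x_1+\dots+x_n$. A word with its $i$-th position deleted is written $x_{\sim i}$.

\medskip\noindent\textbf{Step 1: Bounded integers whose weighted sums equal $-\delta$.}

\begin{lemma}\label{lem:integer}
There are integers $N(x)\in\{0,\dots,3^n-1\}$, $x\in\mathcal X$, such that for every $i$ and every $x_{\sim i}$,
\begin{equation}\label{eq:integer}
\sum_{x_i=0}^LN(x)\,(-1/2)^{|x|}=-\delta\,\ind[x_{\sim i}=0].
\end{equation}
\end{lemma}

\begin{proof}
For a vector $x$ of $n$ nonnegative integers, let $q(x)\in[0,1)$ be the fractional part of $\delta(-2)^{|x|}$. It vanishes when $|x|\ge L$. With $z^x=\prod_jz_j^{x_j}$, define $N$ by the polynomial identity
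\begin{equation}\label{eq:poly}
\sum_xN(x)z^x=\prod_{j=1}^n(1+2z_j)\sum_xq(x)z^x-\delta .
\end{equation}
The right side has degree at most $L$ in each variable, so $N$ is supported on $\mathcal X$. We have $N(0)=q(0)-\delta=0$.

For $x\ne0$, let $W=\{j:x_j>0\}$, and let $\ind_S$ be the indicator vector of a set $S$. Then
\[
N(x)=\sum_{S\subseteq W}2^{|S|}q(x-\ind_S)\in[0,3^n).
\]
Since $W$ is nonempty, we have, modulo one,
\[
N(x)\equiv\sum_{S\subseteq W}2^{|S|}\delta(-2)^{|x|-|S|}=\delta(-2)^{|x|}\sum_{S\subseteq W}(-1)^{|S|}=0 .
\]
Thus $N(x)$ is an integer in the stated range.

Setting $z_i=-1/2$ in \eqref{eq:poly} gives the constant polynomial $-\delta$. Comparing coefficients, $\sum_{x_i}N(x)(-1/2)^{x_i}=-\delta\,\ind[x_{\sim i}=0]$. Multiplying by $(-1/2)^{|x_{\sim i}|}$ gives \eqref{eq:integer}.
\end{proof}

\noindent\textbf{Step 2: The array.}
The alphabet $\mathcal Y$ consists of the \emph{digits} $0,\dots,L$ and the \emph{tags} $(x,m)$, where $x\in\mathcal X$ and $m\in\{0,\dots,N(x)\}$. Letters $y_i$ and $y_j$ at distinct positions $i$ and $j$ are \emph{compatible} in exactly the following cases:
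\begin{itemize}
\item both are digits;
\item both are the same tag;
\item $y_i=(x,m)$ is a tag and $y_j$ is the digit $x_j$, or the same holds with $i$ and $j$ exchanged.
\end{itemize}
For $S\subseteq[n]$, a word $y_S\in\mathcal Y^S$ is \emph{consistent} if its letters are pairwise compatible. So a consistent word either consists of digits, or carries a single tag $(x,m)$ on a nonempty set of positions and the digit $x_j$ at every other position $j$.

The \emph{level} $\ell_i(v)$ of a letter $v$ at position $i$ is $v$ if $v$ is a digit, and $x_i$ if $v=(x,m)$. For $y\in\mathcal Y^n$, define
\begin{equation}\label{eq:w}
w(y)=\ind[y\text{ is consistent}]\;(-1)^{|\{i:\,y_i\text{ is a tag}\}|}\;(-1/2)^{\sum_i\ell_i(y_i)} .
\end{equation}
We write $0$ for any word all of whose letters are the digit $0$.

\begin{lemma}\label{lem:lines}
For every $i$ and every $y_{\sim i}$, we have $\sum_{y_i\in\mathcal Y}w(y)=\delta\,\ind[y_{\sim i}=0]$. In particular, $\sum_yw(y)=\delta$.
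\end{lemma}

\begin{proof}
If $y_{\sim i}$ is inconsistent, both sides vanish.

If $y_{\sim i}$ is consistent and contains a tag $(x,m)$, it has exactly two consistent extensions, $y_i=x_i$ and $y_i=(x,m)$. They have the same levels, and their numbers of tags differ by one, so their weights cancel.

Finally, suppose that $y_{\sim i}=x_{\sim i}$ consists of digits. For each $x_i\in\{0,\dots,L\}$, the digit $y_i=x_i$ contributes $(-1/2)^{|x|}$, and each of the $N(x)+1$ tags $y_i=(x,m)$ contributes $-(-1/2)^{|x|}$. There are no other consistent extensions. The sum is therefore $-\sum_{x_i}N(x)(-1/2)^{|x|}$, and \eqref{eq:integer} completes the proof.
\end{proof}

\noindent\textbf{Step 3: Factorization.}
Let $\mathcal U$ consist of all triples $T\subseteq[n]$ and all ordered pairs $(a,b)$ of distinct elements of $[n]$. Each $u\in\mathcal U$ has a \emph{support} $S_u$, given by
\[
S_T=T,\qquad S_{(a,b)}=\{a\}.
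\]
Note that $|\mathcal U|=\binom n3+n(n-1)\le n^3$. The next lemma is proved in Appendix~\ref{app:factor}. Its last part, in which the bound does not depend on $L$, is what makes $c_n$ independent of $\delta$.

\begin{lemma}\label{lem:factor}
There are functions $f_u:\mathcal Y^{S_u}\to\mathbb R$, $u\in\mathcal U$, such that
\begin{enumerate}
\item[(a)] $w(y)=\prod_{u\in\mathcal U}f_u(y_{S_u})$ for all $y\in\mathcal Y^n$;
\item[(b)] $f_u(y_{S_u})\ne0$ if and only if $y_{S_u}$ is consistent;
\item[(c)] $f_u(0)=1$;
\item[(d)] $1\le\|f_u\|^2\le\Lambda_n$, where $\|\cdot\|$ is the Euclidean norm.
\end{enumerate}
\end{lemma}

\noindent\textbf{Step 4: The network.}
The source for a triple $T$ has six registers $\mathsf R^T_{ab}$, one for each ordered pair $(a,b)$ of distinct elements of $T$. Each register has an orthonormal basis indexed by $\mathcal Y$. The source prepares
\[
\ket{\psi_T}=\frac1{\|f_T\|}\sum_{y_T\in\mathcal Y^T}f_T(y_T)\bigotimes_{a,b\in T,\ a\ne b}\ket{y_a}_{\mathsf R^T_{ab}}
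\]
and sends $\mathsf R^T_{ab}$ to relay $\{a,b\}$. Let $\ket\psi=\bigotimes_T\ket{\psi_T}$.

The $n-2$ registers $\mathsf R^T_{ab}$ with $T\supset\{a,b\}$ form the \emph{bundle} $(a,b)$. On this bundle, define
\[
E_{ab}=\sum_{v\in\mathcal Y}(\ket v\bra v)^{\otimes(n-2)},\qquad
\ket{\beta_{ab}}=\frac1{\|f_{(a,b)}\|}\sum_{v\in\mathcal Y}f_{(a,b)}(v)\ket v^{\otimes(n-2)},\qquad
B_{ab}=\ket{\beta_{ab}}\bra{\beta_{ab}} .
\]
Both operators are projectors, and $B_{ab}\le E_{ab}$.

Relay $\{a,b\}$ holds the bundles $(a,b)$ and $(b,a)$. It measures the commuting projectors $B_{ab}\otimes E_{ba}$ and $E_{ab}\otimes B_{ba}$. It sends the first outcome to party $a$ and the second to party $b$. Each party outputs $1$ if all its $n-1$ bits are $1$. The source for $T$ has reach exactly $T$, so this is a $3$-network.

The event $A_i=1$ corresponds to the projector
\[
P_i=\bigotimes_{j\ne i}\big(B_{ij}\otimes E_{ji}\big).
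\]
Since $B_{ab}E_{ab}=B_{ab}$, the event that all parties output $1$ corresponds to $\prod_iP_i=\bigotimes_{(a,b)}B_{ab}$.

\medskip\noindent\textbf{Step 5: The joint probability.}
Expand the inner product of $\bigotimes_{(a,b)}\ket{\beta_{ab}}$ with $\ket\psi$. In each term, bundle $(a,b)$ carries one letter $v_{ab}$. For distinct $a,b,b'$, the source $\{a,b,b'\}$ writes the same letter in the bundles $(a,b)$ and $(a,b')$. Hence a term vanishes unless $v_{ab}=y_a$ for all $b$, for a single word $y\in\mathcal Y^n$. By Lemma~\ref{lem:factor}(a) and Lemma~\ref{lem:lines}, the inner product is
\[
\frac{\sum_y\prod_uf_u(y_{S_u})}{\prod_u\|f_u\|}=\frac{\delta}{\prod_u\|f_u\|}.
\]
By Lemma~\ref{lem:factor}(d),
\[
\Pr(A_1=\dots=A_n=1)=\frac{\delta^2}{\prod_u\|f_u\|^2}\ge\Lambda_n^{-n^3}\delta^2=c_n\delta^2 .
\]

\noindent\textbf{Step 6: The marginals.}
Fix $i$, and let $\mathcal U_i=\{u:i\in S_u\}$. This set consists of the triples containing $i$ and the pairs $(i,j)$. The projector $P_i$ acts only on sources $T\ni i$, and
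\[
P_i=\sum_{y_{\sim i}}\ \bigotimes_{j\ne i}\Big(B_{ij}\otimes(\ket{y_j}\bra{y_j})^{\otimes(n-2)}\Big).
\]
Fix $y_{\sim i}$, and apply $\bigotimes_{j\ne i}\big(\bra{\beta_{ij}}\otimes\bra{y_j}^{\otimes(n-2)}\big)$ to $\bigotimes_{T\ni i}\ket{\psi_T}$. For $j\ne i$, bundle $(j,i)$ forces every source containing $i$ and $j$ to use the letter $y_j$ at position $j$. As in Step~5, the bundles $(i,j)$ force all sources containing $i$ to use one common letter $y_i$ at position $i$. The remaining registers are $\mathsf R^{\{i,j,l\}}_{jl}$ with $j,l\ne i$. They are left in a basis state determined by $y_{\sim i}$ alone, so the terms for different $y_i$ add coherently. Therefore
\begin{equation}\label{eq:marginal}
\Pr(A_i=1)=\frac{\sum_{y_{\sim i}}h(y_{\sim i})^2}{\prod_{u\in\mathcal U_i}\|f_u\|^2},\qquad
h(y_{\sim i})=\sum_{y_i}\prod_{u\in\mathcal U_i}f_u(y_{S_u}).
\end{equation}

If $y_{\sim i}$ is inconsistent, then some letters $y_j$ and $y_l$ with $j,l\ne i$ are incompatible. The factor $f_{\{i,j,l\}}$ then vanishes for every $y_i$, so $h(y_{\sim i})=0$.

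If $y_{\sim i}$ is consistent, Lemma~\ref{lem:factor}(a) and Lemma~\ref{lem:lines} give
\[
h(y_{\sim i})\prod_{u\notin\mathcal U_i}f_u(y_{S_u})=\sum_{y_i}w(y)=\delta\,\ind[y_{\sim i}=0].
\]
The product on the left is nonzero by Lemma~\ref{lem:factor}(b), and it equals one at $y_{\sim i}=0$ by Lemma~\ref{lem:factor}(c).

In both cases, $h(y_{\sim i})=\delta\,\ind[y_{\sim i}=0]$. By \eqref{eq:marginal} and Lemma~\ref{lem:factor}(d), $\Pr(A_i=1)\le\delta^2$. \hfill$\square$

\medskip
\subsubsection{Proof of Theorem~\ref{thm:tasks}}
Choose $\delta=2^{-L}$ with $1/(4nd)<\delta^2\le1/(nd)$. In the network of Theorem~\ref{thm:main}, let $p_1$ be the probability that all parties output $1$, and let $p_0$ be the probability that all output $0$. Then $p_1\ge c_n/(4nd)$ and $p_0\ge1-n\delta^2\ge1-1/d$. Since $(1-1/d)^{d-1}\ge1/e$,
\begin{equation}\label{eq:one}
d\,p_1p_0^{d-1}\ge\gamma_n .
\end{equation}

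\noindent\textbf{Agreement.}
Run $d$ independent copies of the network. A party that obtains $1$ in exactly one copy outputs the index of that copy. Otherwise it outputs a private uniform element of $[d]$.

The joint distribution of the outputs is invariant when one permutation of $[d]$ is applied to all of them. In particular, each output is uniform. The parties agree whenever one copy gives all ones and every other copy gives all zeros. By \eqref{eq:one}, this has probability at least $\gamma_n$.

\medskip\noindent\textbf{Fidelity.}
Let each relay $\{a,b\}$ measure coherently, by writing its two outcomes in fresh qubits. It sends these qubits in place of the classical bits, and it sends all the measured registers to party $\min\{a,b\}$. No reach changes, and the parties now hold a pure state $\ket\Psi$.

Let $\Pi_i$ be the projector onto all $n-1$ outcome qubits of party $i$ being $1$. The vectors
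\[
\ket{\Psi_1}=\bigotimes_i\Pi_i\ket\Psi,\qquad\ket{\Psi_0}=\bigotimes_i(I-\Pi_i)\ket\Psi
\]
have squared norms $p_1$ and $p_0$.

Take $d$ copies of $\ket\Psi$. Let $\Pi_{i,z}$ act as $\Pi_i$ on copy $z$ and as $I-\Pi_i$ on every other copy. Let $U_{i,z}$ swap party $i$'s shares of copies $1$ and $z$. Put
\[
V_i=\sum_{z\in[d]}\ket z\otimes U_{i,z}\Pi_{i,z}.
\]
The projectors $\Pi_{i,z}$, $z\in[d]$, are mutually orthogonal, so $V_i^\dagger V_i\le I$. Party $i$ applies any channel that has $V_i$ as one Kraus operator, and keeps only the new $d$-dimensional register.

For every $z$, the swaps move the successful copy to the first place:
\[
\big(\bra z^{\otimes n}\otimes I\big)\Big(\bigotimes_iV_i\Big)\ket\Psi^{\otimes d}=\ket{\Psi_1}\otimes\ket{\Psi_0}^{\otimes(d-1)} .
\]
The right side does not depend on $z$. The other Kraus operators contribute nonnegative terms to the fidelity, so
\[
\bra{\GHZ}\sigma\ket{\GHZ}\ge\Big\|\big(\bra{\GHZ}\otimes I\big)\Big(\bigotimes_iV_i\Big)\ket\Psi^{\otimes d}\Big\|^2=d\,p_1p_0^{d-1}\ge\gamma_n .
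\]

\noindent\textbf{Communication.}
Let $b=\lceil\log(2J/\epsilon)\rceil$. Run the agreement protocol $J$ times independently, with the alphabet $[d]\times\{0,1\}^b$ in place of $[d]$. Each party broadcasts the second coordinate of each of its $J$ outputs, which costs $nJb$ bits in total. The parties select the first run in which all broadcast values coincide, or run $1$ if there is none. Party $i$ takes $K_i$ to be its first coordinate in that run.

With probability at least $1-(1-\gamma_n)^J\ge1-\epsilon/2$, some run produces equal outputs. Now condition on a given run producing unequal outputs, and on the first pair of parties that differ in it. By permutation invariance, the outputs of that pair form a uniformly random ordered pair of distinct symbols. Their second coordinates coincide with probability $(d-1)/(d2^b-1)\le2^{-b}$. Hence the probability that some run has unequal outputs but coinciding broadcasts is at most $J2^{-b}\le\epsilon/2$. Outside these two bad events, all keys are equal.

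Finally, apply one permutation of $[d]$ to all first coordinates in all runs. This preserves the joint distribution, fixes the transcript, and permutes the keys. So each $K_i$ is uniform and independent of the transcript. \hfill$\square$

\subsection{Converse Proofs}\label{sec:converse}

\subsubsection{Proof of Theorem~\ref{thm:direct}}
We use the following consequence of Ando's inequality for the matrix geometric mean~\cite{Ando79}. It is proved in Appendix~\ref{app:ando}.

\begin{lemma}\label{lem:ando}
Let $\Phi$ be a unital positive linear map between matrix algebras. Let $Z_1,\dots,Z_m$ be commuting positive definite matrices whose images under $\Phi$ also commute. If $\theta_i\ge0$ and $\sum_i\theta_i\le1$, then $\Phi\big(\prod_iZ_i^{\theta_i}\big)\le\prod_i\Phi(Z_i)^{\theta_i}$.
\end{lemma}

For a source $s$ with state $\rho_s$, let $\Phi_s(X)=\Tr_s[(\rho_s\otimes I)X]$. This map is unital and completely positive. Let $Z_i$ be a positive definite operator on the systems of party $i$.

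The operator $\Phi_s(Z_i)$ acts only on the remaining systems of party $i$, so these images commute. For $i\notin\Gamma(s)$, the operator $Z_i$ acts trivially on source $s$ and is a tensor factor that $\Phi_s$ leaves unchanged. Lemma~\ref{lem:ando}, applied to the parties in $\Gamma(s)$, therefore gives
\[
\Phi_s\Big(\bigotimes_iZ_i^{\eta_i}\Big)\le\bigotimes_i\Phi_s(Z_i)^{\eta_i}.
\]
The right side has the same form as before, in the network with $s$ deleted. Removing the sources one at a time gives
\[
\Tr\Big[\rho\bigotimes_iZ_i^{\eta_i}\Big]\le\prod_i\Tr[\rho Z_i]^{\eta_i}.
\]
Take $Z_i=E_i+\xi I$ with $\xi>0$, note that $E_i\le Z_i^{\eta_i}$, and let $\xi\to0$. \hfill$\square$

\medskip
\subsubsection{Proof of Corollary~\ref{cor:direct}}
The stated exponents are valid by Theorem~\ref{thm:direct}. For necessity, let any $k$ parties output a shared fair bit and let the others output $1$.

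For the three bounds we take $\eta_i=1/3$. With uniform marginals, $\Pr(A_1=\dots=A_n=z)\le d^{-n/3}$. Summing over $z$ gives the bound on $\alpha^{\dir}$.

For the fidelity, measure $\sigma$ in the standard basis, and put $r_z=\prod_i\Pr(A_i=z)^{1/n}$. Then $\Pr(A_1=\dots=A_n=z)\le r_z^{n/3}$, and $\sum_zr_z\le1$ by the arithmetic--geometric mean inequality. Since $\sigma$ is positive semidefinite,
\[
\bra{\GHZ}\sigma\ket{\GHZ}\le\frac1d\Big(\sum_z\sqrt{\Pr(A_1=\dots=A_n=z)}\Big)^2\le\frac1d\Big(\sum_zr_z^{n/6}\Big)^2\le\frac1d\max\{d^{1-n/6},1\}^2 .
\]

For the communication cost, fix one of the at most $2^c$ transcripts $t$. The probability $p(t,z)$ that $t$ occurs and all keys equal $z$ has the form $\Tr[\rho\bigotimes_iE_{i,t,z}]$, where $E_{i,t,z}\ge0$ and $\sum_zE_{i,t,z}\le I$. Also $p(t,z)\le1/d$, since $K_1$ is uniform. By Theorem~\ref{thm:direct},
\[
p(t,z)\le d^{-(1-3/n)}p(t,z)^{3/n}\le d^{-(1-3/n)}\prod_i\Tr[\rho E_{i,t,z}]^{1/n}\le d^{-(1-3/n)}\,\frac1n\sum_i\Tr[\rho E_{i,t,z}].
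\]
Summing over $z$ and $t$ gives $1-\epsilon\le2^cd^{-(1-3/n)}$. \hfill$\square$

\medskip
\subsubsection{Proof of Theorem~\ref{thm:outer}}
Purify each source. Dilate each relay to a unitary and each measurement to a projective one. Regard the pure ancilla used at a node as a further source with the reach of that node. Every source still reaches at most $k$ parties, and the initial state is $\ket\psi=\bigotimes_s\ket{\psi_s}$.

Let $g_i(A_i)$ be real with mean zero, and let $G_i$ be the corresponding observable pulled back to the sources. The $G_i$ commute. The unitaries of nodes that do not reach $i$ cancel in $G_i$, so $G_i$ acts only on sources that reach $i$.

We use the Hoeffding--Efron--Stein decomposition. Let $\pi_s=\ket{\psi_s}\bra{\psi_s}$, and for a set $X$ of sources put
\[
v_i^X=\prod_{s\in X}(I-\pi_s)\prod_{s\notin X}\pi_s\;G_i\ket\psi .
\]
Vectors with different $X$ are orthogonal, and $\sum_Xv_i^X=G_i\ket\psi$. We have $v_i^\emptyset=0$ because $g_i$ has mean zero. If $s\in X$ and $i\notin\Gamma(s)$, then $I-\pi_s$ commutes with $G_i$ and annihilates $\ket\psi$, so $v_i^X=0$. Hence, for each $X$, at most $k$ of the vectors $v_i^X$ are nonzero. By the Cauchy--Schwarz inequality,
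\[
\mathbb E\Big[\Big(\sum_ig_i(A_i)\Big)^2\Big]=\sum_X\Big\|\sum_iv_i^X\Big\|^2\le k\sum_i\mathbb E\big[g_i(A_i)^2\big].
\]
Apply this with $g_i(A_i)=\ind[A_i=z]-1/d$ and sum over $z\in[d]$. We obtain
\[
\sum_{i\ne j}\Big(\Pr(A_i=A_j)-\frac1d\Big)\le(k-1)\,n\Big(1-\frac1d\Big).
\]
Each of the $n(n-1)$ probabilities on the left is at least $\Pr(A_1=\dots=A_n)$, and the theorem follows. \hfill$\square$

\appendices

\section{Proof of Lemma~\ref{lem:factor}}\label{app:factor}

Each position $i$ lies in $D=\binom{n-1}2+(n-1)=\binom n2$ of the supports $S_u$. Each two distinct positions lie together in $n-2$ of them. Put
\[
\kappa=\frac D{n-2}\ge1,\qquad\tau=2^{-1/(2\kappa D)} .
\]
For a consistent word $y_{S_u}$, define
\begin{equation}\label{eq:exponent}
t_u(y_{S_u})=2\kappa\sum_{j\in S_u}\ell_j(y_j)\;+\sum_{\substack{i\in S_u:\\ y_i\text{ is a tag }(x,m)}}\ \sum_{j\in[n]\setminus\{i\}}\big(1-\kappa\,\ind[j\in S_u]\big)x_j .
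\end{equation}
The second term depends only on $y_{S_u}$, because a tag contains the whole vector $x$. It redistributes weight among the factors without changing their product, in such a way that every factor that sees a tag decays in all $n$ coordinates of $x$.

Set $f_u(y_{S_u})=\pm\tau^{t_u(y_{S_u})}$ on consistent words, and $f_u=0$ elsewhere. The sign is positive, except for the $n$ pairs $u=(1,2),(2,3),\dots,(n,1)$. For such a pair, with first entry $i$, the sign is $(-1)^{\ell_i(y_i)}$ if $y_i$ is a digit and $-(-1)^{\ell_i(y_i)}$ if it is a tag. Properties (b) and (c) are immediate.

\medskip\noindent\textbf{Proof of (a).}
If $y$ is inconsistent, it is inconsistent on some triple, and both sides vanish. Let $y$ be consistent, and sum \eqref{eq:exponent} over $u$. The first terms give $2\kappa D\sum_j\ell_j(y_j)$. In the second terms, for a fixed tagged position $i$ and a fixed $j\ne i$, the total coefficient of $x_j$ is $D-\kappa(n-2)=0$. Hence
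\[
\prod_u|f_u(y_{S_u})|=\tau^{2\kappa D\sum_j\ell_j(y_j)}=2^{-\sum_j\ell_j(y_j)} .
\]
The product of the signs is the sign in \eqref{eq:w}.

\medskip\noindent\textbf{Proof of (d).}
The lower bound follows from (c). For the upper bound, first consider words of digits. For these, $t_u\ge\sum_{j\in S_u}y_j$, so they contribute at most $(1-\tau^2)^{-3}$ to $\|f_u\|^2$.

Next consider a consistent word containing the tag $(x,m)$. Then $\ell_j(y_j)=x_j$ for every $j\in S_u$, so \eqref{eq:exponent} is a linear combination of $x_1,\dots,x_n$. For $j\notin S_u$, the coefficient of $x_j$ is the number of tagged positions, which is at least one. For $j\in S_u$, at most two other positions are tagged, so the coefficient is at least $2\kappa+2(1-\kappa)=2$. Thus $t_u\ge|x|$.

For each $x$ there are at most $3^n$ choices of $m$, and at most $7$ choices of the set of tagged positions. Therefore
\[
\|f_u\|^2\le(1-\tau^2)^{-3}+7\cdot3^n\sum_{x\in\mathcal X}\tau^{2|x|}\le8\cdot3^n(1-\tau^2)^{-n}.
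\]
Since $1-2^{-r}\ge r/2$ for $r\in[0,1]$,
\[
(1-\tau^2)^{-1}\le2\kappa D=\frac{n^2(n-1)^2}{2(n-2)}\le n^3 .
\]
This gives $\|f_u\|^2\le8(3n^3)^n=\Lambda_n$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:ando}}\label{app:ando}

For positive definite $X,Y$ and $t\in[0,1]$, let
\[
X\#_tY=X^{1/2}\big(X^{-1/2}YX^{-1/2}\big)^tX^{1/2}.
\]
This equals $X^{1-t}Y^t$ when $X$ and $Y$ commute. It is monotone in $Y$, because $r\mapsto r^t$ is operator monotone.

The Choi--Davis inequality~\cite{Choi74} states that $\Theta(W^t)\le\Theta(W)^t$ for every unital positive linear map $\Theta$, every positive definite $W$ and every $t\in[0,1]$. Apply it to the map
\[
\Theta(\cdot)=\Phi(X)^{-1/2}\,\Phi\big(X^{1/2}(\cdot)X^{1/2}\big)\,\Phi(X)^{-1/2}
\]
and to $W=X^{-1/2}YX^{-1/2}$. This gives Ando's inequality
\[
\Phi(X\#_tY)\le\Phi(X)\#_t\Phi(Y).
\]

By appending the identity matrix to the list $Z_1,\dots,Z_m$, we may assume that $\sum_i\theta_i=1$. We use induction on $m$. Let $t=1-\theta_1$. The claim is trivial if $t=0$, which covers $m=1$. Otherwise, put $Y=\prod_{i\ge2}Z_i^{\theta_i/t}$. Then
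\[
\Phi\Big(\prod_iZ_i^{\theta_i}\Big)=\Phi(Z_1\#_tY)\le\Phi(Z_1)\#_t\Phi(Y)\le\Phi(Z_1)\,\#_t\prod_{i\ge2}\Phi(Z_i)^{\theta_i/t}=\prod_i\Phi(Z_i)^{\theta_i}.
\]
The second inequality uses the induction hypothesis and monotonicity. The last equality holds because the images commute. \hfill$\square$

\end{document}
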